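\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Hilbert's fourteenth problem in three variables]{Hilbert's fourteenth problem in three variables over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending to all characteristics results obtained by Kuroda in characteristic zero, we show that Hilbert's fourteenth problem has a negative answer in three variables over every field $k$, finite fields included. For every $d\geq 2$, we construct a rational subfield $L$ of $k(x_1,x_2,x_3)$ over which $k(x_1,x_2,x_3)$ is separable of degree $d$ and for which $L\cap k[x_1,x_2,x_3]$ is not Noetherian. In particular, over every field, there is a birational involution of affine three-space whose algebra of invariant polynomials is not finitely generated. By a theorem of Zariski, the number of variables is optimal.
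\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This article determines, over an arbitrary field $k$, the smallest number of variables in which Hilbert's fourteenth problem has a negative answer. The problem asks whether the $k$-algebra
$$L\cap k[x_1,\ldots,x_n]$$
is finitely generated for every intermediate field $k\subset L\subset k(x_1,\ldots,x_n)$.

Zariski \cite{Za54} proved that it is when $L$ has transcendence degree at most two, even if the polynomial ring is replaced by any normal affine domain, see also \cite{Na65}. Rees \cite{Re58} disproved this more general statement in transcendence degree three, and Nagata \cite{Na59} then gave a counterexample to Hilbert's problem itself, with $n=32$. In characteristic zero, the number of variables was lowered to seven by Roberts \cite{Ro90}, to five by Daigle and Freudenburg \cite{DF99}, and finally to three by Kuroda \cite{Ku05}. Kuroda also realized every degree $d\geq3$ for the extension $k(x_1,x_2,x_3)/L$ in \cite{Ku07}, and the degree two in \cite{Ku20}.

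Less is known in positive characteristic. The examples of Rees and Nagata use a point of infinite order on an elliptic curve or points in sufficiently general position, which are not available over finite fields. Kurano \cite{Kur93} showed that the analogues of Roberts' examples in positive characteristic are finitely generated. Counterexamples over all fields were found by Totaro \cite{To08}, as rings of invariants of linear representations of unipotent groups in a much larger number of variables. To our knowledge, the case of three variables has remained open in positive characteristic.

We settle this case. Our main result, Theorem \ref{thm:main}, provides for every field $k$ and every $d\geq 2$ a counterexample with $n=3$ in which $L$ is rational and $k(x_1,x_2,x_3)/L$ is separable of degree $d$. The construction is defined over the prime field, and the proof is the same in all characteristics.

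The starting point is an algebra $R$ of functions on a family of affine lines over the plane $\Spec(k[u,v])$, obtained by removing the fiber over the origin and performing dilatations along the two coordinate axes. We prove that $u$ and $v$ generate a proper ideal of $R$, but that they never become a system of parameters in a two-dimensional Noetherian local $R$-algebra. These two properties prevent $R$ from being Noetherian. This way of detecting infinite generation belongs to the theory of superheight, see Brenner \cite{Br02}. What is new is the reason for the two properties, which involves no divisor class of infinite order. The centers over the two axes are governed by two polynomials which degenerate to
$$z^2(z-1)\qquad\text{and}\qquad z(z-1)$$
between the axes. The first property comes from the fact that these have the same roots, and the second from the fact that they have no common power. To pass from $R$ to a subfield of $k(x_1,x_2,x_3)$, we adjoin to a subfield of $k(x_1,x_2)$ a suitably modified third variable. This is also the general shape of Kuroda's field modifications \cite{Ku20}.

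The plan is the following. Section \ref{sec:prelim} collects the facts on valuations that we use. Section \ref{sec:R} defines $R$, establishes the two properties above (Proposition \ref{prop:proper} and Proposition \ref{prop:nofinite}) and deduces that $R$ is not Noetherian (Theorem \ref{thm:R}). Section \ref{sec:Hilbert} constructs suitable morphisms from the affine plane to the punctured plane (Proposition \ref{prop:cover}) and derives the counterexamples from them (Theorem \ref{thm:main} and Corollary \ref{cor:all}).

\section{Preliminaries}\label{sec:prelim}

Throughout, $k$ is an arbitrary field. We put $A=k[u,v]$, $K=k(u,v)$ and $\Sigma=A\setminus(u,v)$. The localization at $\Sigma$ of an $A$-algebra $C$ is denoted by $C_\Sigma$.

\subsection{Valuations and discs}\label{subsec:discs}
Valuations are additive and real-valued on nonzero elements. Those of $K(z)$ are assumed to be trivial on $k$. We write $\ord_u$ and $\ord_v$ for the $u$-adic and $v$-adic valuations of $K$.

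Let $\omega$ be a valuation of a field $M$. Its \emph{Gauss extension} to $M(x)$ with respect to $x$ is given by $\sum c_ix^i\mapsto\min_i\omega(c_i)$. It does not change if $x$ is replaced by $\alpha+\beta x$, where $\alpha,\beta\in M$ satisfy $\omega(\alpha)\geq0$ and $\omega(\beta)=0$.

For $t\in\{u,v\}$, $\zeta\in K$ and $r\in\mathbb Z$, the \emph{valuation of the disc} $(t,\zeta,r)$ is the Gauss extension $\gamma$ of $\ord_t$ to $K(z)$ with respect to $(z-\zeta)/t^r$. If $\nu$ is any extension of $\ord_t$ to $K(z)$ such that $\nu(z-\zeta)\geq r$, then
\begin{equation}\label{eq:disc}
\nu(f)\geq\gamma(f)\quad\text{for all } f\in K[z].
\end{equation}

\begin{lem}\label{lem:hensel}
Let $t\in\{u,v\}$, let $P\in A_{(t)}[y]$ be congruent to $y^j(y+1)$ modulo $t$ for some $j\geq0$, and let $m\geq1$. There exists a unit $y_0$ of $A_{(t)}$ such that, for every extension $\nu$ of $\ord_t$ to $K(y)$ with $\nu(y)=0$,
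$$\nu(P(y))\geq m\iff\nu(y-y_0)\geq m.$$
\end{lem}

\begin{proof}
Since $-1$ is a simple root of $P$ modulo $t$, Newton's method gives $y_0\equiv-1$ modulo $t$ such that $P(y_0)\equiv0$ modulo $t^m$. If $\nu(y+1)=0$, then $\nu(P(y))=\nu(y-y_0)=0$. Otherwise, $\nu(P(y)-P(y_0))=\nu(y-y_0)$.
\end{proof}

\subsection{A concavity property}\label{subsec:concave}
Let $H\in k[u^{\pm1},v^{\pm1},z]$ be monic of degree $e\geq1$ in $z$. For $(a,b,c)\in\mathbb R^3$, let $V_H(a,b,c)$ be the set of valuations $\nu$ of $K(z)$ such that
$$\nu(u)=a,\qquad\nu(v)=b,\qquad\nu(H)\geq c.$$

\begin{lem}\label{lem:concave}
Let $f$ be a nonzero element of $k[u^{\pm1},v^{\pm1},z]$. Then the following hold:
\begin{enumerate}
\item[(i)] The minimum
$$\Phi_H(a,b,c)=\min\{\nu(f)\mid\nu\in V_H(a,b,c)\}$$
exists. It is attained at a valuation whose restriction to $K$ is the monomial valuation with weights $(a,b)$.
\item[(ii)] The function $\Phi_H:\mathbb R^3\to\mathbb R$ is a minimum of finitely many linear forms. In particular, it is positively homogeneous and superadditive.
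\end{enumerate}
\end{lem}

\begin{proof}
The elements $u,v,H$ are algebraically independent, and $k[u^{\pm1},v^{\pm1},z]$ is free of rank $e$ over $k[u^{\pm1},v^{\pm1},H]$. Let
$$\chi=T^e+c_1T^{e-1}+\cdots+c_e$$
be the characteristic polynomial of $f$ over this subring, so that $c_e\neq0$. Let $\phi(a,b,c)$ be the minimum of the numbers $(ia+i'b+lc)/j$, where $1\leq j\leq e$ and $u^iv^{i'}H^l$ ranges through the monomials occurring in $c_j$.

For $\nu\in V_H(a,b,c)$, we have $\nu(c_j)\geq j\phi(a,b,c)$ for all $j$, because the exponents $l$ are non-negative. The equation $\chi(f)=0$ then gives $\nu(f)\geq\phi(a,b,c)$.

Conversely, extend the monomial valuation of $k(u,v,H)$ with weights $(a,b,c)$ to a valuation $\bar\nu$ of an algebraic closure. We have $\bar\nu(c_j)=j\phi(a,b,c)$ for some $j$. Hence $\chi$ has a root $f'$ with $\bar\nu(f')\leq\phi(a,b,c)$. Since $\chi$ is a power of the minimal polynomial of $f$, some $k(u,v,H)$-embedding of $K(z)$ maps $f$ to $f'$. The pullback of $\bar\nu$ by this embedding belongs to $V_H(a,b,c)$ and has the required restriction to $K$. Thus $\Phi_H=\phi$, which proves both assertions.
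\end{proof}

\section{An algebra defined by four discs}\label{sec:R}

\subsection{Definition and first properties}
We put $N=120$, $\lambda=v^N/u$ and $\mu=u^N/v$, and we consider the two polynomials
\begin{equation}\label{eq:FG}
F=z^2(z-1)+\lambda(\lambda z+1)^2,\qquad G=z(z-1)+\mu(\mu z+1).
\end{equation}
They are monic in $z$, with coefficients in $\mathbb Z[u^{\pm1},v^{\pm1}]$.

\begin{lem}\label{lem:discs}
There exist $\zeta_1,\ldots,\zeta_4\in K$ such that the following hold:
\begin{enumerate}
\item[(i)] An extension $\nu$ of $\ord_u$ to $K(z)$ satisfies $\nu(F)\geq1$ if and only if $\nu(z-\zeta_1)\geq2$ or $\nu(z-\zeta_2)\geq7$. In this case, $\nu(z)\geq-3$.
\item[(ii)] An extension $\nu$ of $\ord_v$ to $K(z)$ satisfies $\nu(G)\geq37$ if and only if $\nu(z-\zeta_3)\geq39$ or $\nu(z-\zeta_4)\geq39$. In this case, $\nu(z)\geq-2$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), we have $\nu(\lambda)=-1$. If $\nu(z)<-3$, then $\nu(F)=3\nu(z)<0$. If $-3<\nu(z)<1$, then $\nu(F)=2\nu(z)-3<0$. Two cases remain.

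$\bullet$ If $\nu(z)\geq1$, then $\nu(z^2(z-1))\geq2$. So $\nu(F)\geq1$ if and only if $\nu(\lambda z+1)\geq1$. This means that $\nu(z-\zeta_1)\geq2$, where $\zeta_1=-\lambda^{-1}$.

$\bullet$ If $\nu(z)=-3$, we write $z=\lambda^3y$. Then
$$\lambda^{-9}F=y^3+(1-\lambda^{-3})y^2+2\lambda^{-4}y+\lambda^{-8}\equiv y^2(y+1)\pmod u.$$
Lemma \ref{lem:hensel} with $m=10$ gives $\zeta_2=\lambda^3y_0$ such that $\nu(F)\geq1$ if and only if $\nu(z-\zeta_2)\geq7$.

The inequalities $\nu(z-\zeta_1)\geq2$ and $\nu(z-\zeta_2)\geq7$ force $\nu(z)=1$ and $\nu(z)=-3$ respectively, and (i) follows.

In (ii), we have $\nu(\mu)=-1$ and $G=z^2+(\mu^2-1)z+\mu$. Hence $\nu(G)<0$ unless $\nu(z)\in\{-2,1\}$. For $z=\mu^2y$, we have $\mu^{-4}G\equiv y(y+1)$ modulo $v$. For $z=\mu^{-1}y$, we have $\mu^{-1}G\equiv y+1$ modulo $v$. Lemma \ref{lem:hensel}, applied with $m=41$ and $m=38$ respectively, gives elements $\zeta_3$ and $\zeta_4$ of orders $-2$ and $1$ with the required property.
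\end{proof}

\begin{dfn}\label{def:R}
We denote by $(t_j,\zeta_j,r_j)$, $j=1,\ldots,4$, the four discs
$$(u,\zeta_1,2),\qquad(u,\zeta_2,7),\qquad(v,\zeta_3,39),\qquad(v,\zeta_4,39),$$
and by $\gamma_1,\ldots,\gamma_4$ their valuations. We let $R$ be the $A$-algebra
$$R=\{f\in k[u^{\pm1},v^{\pm1},z]\mid\gamma_j(f)\geq0\text{ for }j=1,\ldots,4\}.$$
\end{dfn}

\begin{lem}\label{lem:elements}
With the notation above, the following hold:
\begin{enumerate}
\item[(i)] The elements $u^3v^2z$, $u^{-1}v^6F$ and $u^6v^{-37}G$ belong to $R$. In particular, $R[(uv)^{-1}]=k[u^{\pm1},v^{\pm1},z]$.
\item[(ii)] Multiplication by $v$ is injective on $R/uR$.
\end{enumerate}
\end{lem}

\begin{proof}
For $j=1,2$, Lemma \ref{lem:discs} gives $\gamma_j(F)\geq1$ and $\gamma_j(z)\geq-3$. Since $\gamma_j(\mu)\geq0$, we also have $\gamma_j(G)\geq-6$. For $j=3,4$, it gives $\gamma_j(G)\geq37$ and $\gamma_j(z)\geq-2$. Since $\gamma_j(\lambda)\geq0$, we also have $\gamma_j(F)\geq-6$. This proves (i).

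For (ii), let $f,g\in R$ satisfy $vf=ug$. The valuations $\gamma_1,\gamma_2$ are non-negative on $g/v$, and $\gamma_3,\gamma_4$ are non-negative on $f/u$. Hence $f/u=g/v$ belongs to $R$.
\end{proof}

\subsection{A valuation centered over the origin}
The next lemma uses the fact that $z^2(z-1)$ and $z(z-1)$ have the same roots.

\begin{lem}\label{lem:compare}
We have the inclusions
$$V_F(2,4,450)\subset V_G(2,4,225)\quad\text{and}\quad V_G(2,1,114)\subset V_F(2,1,114).$$
\end{lem}

\begin{proof}
Let $\nu\in V_F(2,4,450)$, so that $\nu(\lambda)=478$ and $\nu(\mu)=236$. Since $F$ is monic with coefficients of non-negative valuation, we have $\nu(z)\geq0$. It follows from \eqref{eq:FG} that $\nu(z^2(z-1))\geq450$. Therefore $2\nu(z(z-1))\geq450$, and hence $\nu(G)\geq225$.

Now let $\nu\in V_G(2,1,114)$, so that $\nu(\lambda)=118$ and $\nu(\mu)=239$. In the same way, $\nu(z)\geq0$ and $\nu(z(z-1))\geq114$. Therefore $\nu(z^2(z-1))\geq114$, and hence $\nu(F)\geq114$.
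\end{proof}

\begin{propo}\label{prop:proper}
Every valuation in $V_F(2,1,114)$ is non-negative on $R$. In particular, $u$ and $v$ generate a proper ideal of $R_\Sigma$.
\end{propo}

\begin{proof}
Let $f\in R$ be nonzero, and let $\Phi_F$ and $\Phi_G$ be the functions associated to $f$ in Lemma \ref{lem:concave}. We have $\Phi_F(1,0,1)=\nu(f)$ for some extension $\nu$ of $\ord_u$ with $\nu(F)\geq1$. By Lemma \ref{lem:discs} and \eqref{eq:disc}, we have $\nu(f)\geq\gamma_j(f)\geq0$ for $j=1$ or $j=2$. The same argument applies to $G$, so that
\begin{equation}\label{eq:axes}
\Phi_F(1,0,1)\geq0\quad\text{and}\quad\Phi_G(0,1,37)\geq0.
\end{equation}
Combining superadditivity, \eqref{eq:axes} and Lemma \ref{lem:compare}, we obtain
\begin{align*}
4\,\Phi_F(2,1,114)=\Phi_F(8,4,456)&\geq6\,\Phi_F(1,0,1)+\Phi_F(2,4,450)\\
&\geq\Phi_G(2,4,225)\\
&\geq3\,\Phi_G(0,1,37)+\Phi_G(2,1,114)\\
&\geq\Phi_F(2,1,114).
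\end{align*}
Since $\Phi_F(2,1,114)$ is a real number, it is non-negative. This is the first assertion.

The set $V_F(2,1,114)$ is nonempty by Lemma \ref{lem:concave}. Its elements are positive on $u$ and $v$, so they vanish on $\Sigma$ and are non-negative on $R_\Sigma$. The second assertion follows.
\end{proof}

\subsection{Absence of finite multisections}
We now use the fact that $z^2(z-1)$ and $z(z-1)$ have no common power.

\begin{lem}\label{lem:irred}
Let $\kappa$ be a field, and regard $\lambda$ and $\mu$ in \eqref{eq:FG} as indeterminates. Then $F$ is irreducible in $\kappa(\lambda)[z]$ and $G$ is irreducible in $\kappa(\mu)[z]$.
\end{lem}

\begin{proof}
The polynomial $F$ is a monic cubic over $\kappa[\lambda]$ with constant term $\lambda$. If it were reducible, it would have a root $c$ or $c\lambda$ with $c\in\kappa^*$. But $F(c)$ and $F(c\lambda)$ have leading terms $c^2\lambda^3$ and $c^2\lambda^5$. The same argument applies to $G$, since $G(c)$ and $G(c\mu)$ have leading terms $c\mu^2$ and $c\mu^3$.
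\end{proof}

\begin{propo}\label{prop:nofinite}
Let $\kappa$ be a field and let $M=\Frac\kappa[[u,v]]$. There is no element $\alpha$, algebraic over $M$, such that $u^{-1}v^6F(\alpha)$ and $u^6v^{-37}G(\alpha)$ are both integral over $\kappa[[u,v]]$.
\end{propo}

\begin{proof}
For $s>0$, let $\nu_s$ be the monomial valuation of $M$ with $\nu_s(u)=s$ and $\nu_s(v)=1$, and fix an extension of it to an algebraic closure. For a nonzero power series $h$, the function $s\mapsto\nu_s(h)$ is concave and real-valued on $(0,\infty)$. So $s\mapsto\nu_s(h)$ is continuous for every $h\in M^*$. For $P,P'\in M[z]$, we write $P\equiv_sP'$ if $\nu_s$ is positive on all the coefficients of $P-P'$. By continuity, this is an open condition on $s$.

Assume that $\alpha$ exists, and let $\Pi\in M[z]$ be its minimal polynomial, of degree $n\geq1$. Every root $\beta$ of $\Pi$ satisfies the same integrality conditions as $\alpha$. Hence, for all $s>0$,
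\begin{equation}\label{eq:roots}
\nu_s(F(\beta))\geq s-6\quad\text{and}\quad\nu_s(G(\beta))\geq37-6s.
\end{equation}
We also have $\nu_s(\lambda)=N-s$ and $\nu_s(\mu)=Ns-1$.

$\bullet$ First assume that $1/N<s<N$. Then $F\equiv_sz^2(z-1)$ and $G\equiv_sz(z-1)$. At least one of the numbers $s-6$ and $37-6s$ is positive. Since $F$ and $G$ are monic, \eqref{eq:roots} implies that every root of $\Pi$ has non-negative valuation and has residue $0$ or $1$. Therefore
\begin{equation}\label{eq:middle}
\Pi\equiv_sz^i(z-1)^{n-i}
\end{equation}
for a unique $i\in\{0,\ldots,n\}$. Each of these conditions is open and the interval $(1/N,N)$ is connected, so $i$ does not depend on $s$.

$\bullet$ Now take $s=N$. The residue field of $\nu_N$ on $M$ is the rational function field over $\kappa$ generated by the residue of $\lambda$. By \eqref{eq:roots}, every root of $\Pi$ has non-negative valuation and reduces to a root of the reduction of $F$. The latter is irreducible by Lemma \ref{lem:irred}. It follows that $3$ divides $n$ and that $\Pi\equiv_NF^{n/3}$. This congruence persists for $s<N$ close to $N$, where it gives $\Pi\equiv_s(z^2(z-1))^{n/3}$. Comparing with \eqref{eq:middle}, we get $i=2n/3$.

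$\bullet$ Finally take $s=1/N$. The residue field of $\nu_{1/N}$ on $M$ is the rational function field over $\kappa$ generated by the residue of $\mu$. The same argument, applied to $G$, shows that $n$ is even and that $\Pi\equiv_{1/N}G^{n/2}$. For $s>1/N$ close to $1/N$, this gives $\Pi\equiv_s(z(z-1))^{n/2}$, whence $i=n/2$.

We have obtained $2n/3=n/2$, which is absurd.
\end{proof}

\begin{thm}\label{thm:R}
The ring $R_\Sigma$ is not Noetherian. In particular, neither is $R$.
\end{thm}

\begin{proof}
Assume that $R_\Sigma$ is Noetherian. By Lemma \ref{lem:elements} (ii) and Proposition \ref{prop:proper}, the pair $u,v$ is a regular sequence in $R_\Sigma$. So a prime ideal $\mathfrak p$ minimal over $(u,v)R_\Sigma$ exists and has height two. Let $T$ be a two-dimensional quotient of the completion of $(R_\Sigma)_{\mathfrak p}$ by a minimal prime ideal. Then $T$ is a complete local domain containing a field, and $u,v$ is a system of parameters of $T$. By Cohen's structure theorem \cite[\S\S28--29]{Ma86}, $T$ has a coefficient field $\kappa$ and is a finite extension of the power series ring $\kappa[[u,v]]$.

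Since $uv\neq0$ in $T$, the homomorphism $R\to T$ extends to a homomorphism
$$k[u^{\pm1},v^{\pm1},z]=R[(uv)^{-1}]\longrightarrow\Frac T.$$
Let $\alpha$ be the image of $z$. The coefficients of $F$ and $G$ lie in $\mathbb Z[u^{\pm1},v^{\pm1}]$, so $F$ and $G$ are mapped to $F(\alpha)$ and $G(\alpha)$. By Lemma \ref{lem:elements} (i), the elements $u^{-1}v^6F(\alpha)$ and $u^6v^{-37}G(\alpha)$ belong to $T$. This contradicts Proposition \ref{prop:nofinite}.
\end{proof}

\section{Counterexamples to Hilbert's fourteenth problem}\label{sec:Hilbert}

In this section, we fix an integer $d\geq2$ and realize $R_\Sigma$ as a localization of an algebra of the form $L\cap k[x_1,x_2,x_3]$.

\subsection{Morphisms to the punctured plane}
In $B=k[x_1,x_2]$, we consider the elements
\begin{equation}\label{eq:uv}
\begin{gathered}
w=1+x_1x_2,\qquad\xi=x_2w,\qquad\eta=x_1+(\xi-1)(2w-1)+\xi(\xi-1)^2,\\
u=w+\xi(\xi-1),\qquad v=(\xi-1)^{d-1}(\eta-1).
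\end{gathered}
\end{equation}

\begin{propo}\label{prop:cover}
The elements $u,v\in B$ are algebraically independent. For the resulting inclusion $A\subset B$, the following hold:
\begin{enumerate}
\item[(i)] The extension $k(x_1,x_2)/K$ is separable of degree $d$.
\item[(ii)] We have $(u,v)B=B$.
\item[(iii)] Contraction maps the set of height one primes of $B$ onto the set of height one primes of $A$.
\item[(iv)] At least two height one primes of $B$ lie over $(u)$, and at least two lie over $(v)$.
\end{enumerate}
\end{propo}

\begin{proof}
Put $Q=k[w,\xi,x_1]=k[u,\xi,\eta]\subset B$. From \eqref{eq:uv}, we get
\begin{equation}\label{eq:quadric}
\xi x_1=w(w-1)\quad\text{and}\quad\xi\eta=u(u-1).
\end{equation}
We have $x_2=\xi/w=(w-1)/x_1$ and $(w,x_1)B=B$. Hence $\Spec B$ is the complement in $\Spec Q$ of $E=V(w,x_1)$. In particular, $\Spec Q$ is a surface, and either of the irreducible equations \eqref{eq:quadric} defines it. The subscheme $E$ is an affine line with coordinate $\xi$, on which
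\begin{equation}\label{eq:E}
u=\xi(\xi-1)\quad\text{and}\quad\eta=(\xi-1)(\xi^2-\xi-1).
\end{equation}

We have $k(x_1,x_2)=k(u,\xi)$ and
$$v=\frac{(\xi-1)^{d-1}(u^2-u-\xi)}{\xi}.$$
Over $k(u)$, this is a rational function of $\xi$ of degree $d$ with a simple pole at $0$. This proves the algebraic independence and (i).

The same formula shows that $\xi$ is integral over $A$. Write $(\xi-1)^{d-1}=(-1)^{d-1}+\xi g(\xi)$ for a polynomial $g$. Then
$$v=(-1)^{d-1}\eta+u(u-1)g(\xi)-(\xi-1)^{d-1},$$
so that $Q=A[\xi]$. Thus $\pi:\Spec Q\to\Spec A$ is finite and surjective.

At a geometric point of $\Spec Q$ where $u=v=0$, we have $(\xi,\eta)=(1,0)$ or $(\xi,\eta)=(0,1)$. In both cases, \eqref{eq:uv} gives $w=x_1=0$. So the fiber of $\pi$ over the origin is contained in $E$, which proves (ii).

Since $\pi$ is finite and surjective, the image of an irreducible curve is a curve, and the inverse image of an irreducible curve $C$ is a nonempty union of curves dominating $C$. To prove (iii), it therefore suffices to check that $\pi^{-1}(\pi(E))\neq E$. By \eqref{eq:E}, there is a geometric point of $E$ with $u=1$. The line $\{u=1,\ \xi=0\}$ of $\Spec Q$ is disjoint from $E$, and $v=\pm(\eta-1)$ takes every value on it. So this line meets the fiber of $\pi$ through that point, and (iii) follows.

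Finally, the two curves $\{u=\xi=0\}$ and $\{u=\eta=0\}$ lie over $V(u)$, and the two curves $\{\xi=1\}$ and $\{\eta=1\}$ lie over $V(v)$. None of them equals $E$, because $u$, $\xi$ and $\eta$ are nonconstant on $E$. This proves (iv).
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $k$ be a field and let $d\geq2$ be an integer. There exists a subfield $L$ of $k(x_1,x_2,x_3)$, purely transcendental over $k$, such that $k(x_1,x_2,x_3)/L$ is separable of degree $d$ and the ring $L\cap k[x_1,x_2,x_3]$ is not Noetherian. In particular, this ring is not a finitely generated $k$-algebra.
\end{thm}

\begin{proof}
We view $A$ as a subring of $B$ by Proposition \ref{prop:cover} and put $K'=k(x_1,x_2)$. A maximal ideal of $B$ contracts to a maximal ideal of $A$, which differs from $(u,v)$ by Proposition \ref{prop:cover} (ii) and hence meets $\Sigma$. So $B_\Sigma$ is a factorial domain of dimension one, that is, a principal ideal domain. By Proposition \ref{prop:cover} (iii), the contractions to $A$ of its nonzero primes are exactly the height one primes of $A$ contained in $(u,v)$.

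Let $\mathcal D$ be the finite set of primes of $B_\Sigma$ containing $uv$. By Proposition \ref{prop:cover} (iv), we can choose a surjection $j:\mathcal D\to\{1,2,3,4\}$ such that every $\mathfrak p\in\mathcal D$ lies over $(t_{j(\mathfrak p)})$, with the notation of Definition \ref{def:R}. Since $B_\Sigma$ is a principal ideal domain, there exists $\theta\in K'^*$ such that
$$\ord_{\mathfrak p}(\theta)=r_{j(\mathfrak p)}\ord_{\mathfrak p}(t_{j(\mathfrak p)})\quad\text{for }\mathfrak p\in\mathcal D,$$
and $\ord_{\mathfrak p}(\theta)=0$ for all the other nonzero primes of $B_\Sigma$. By the Chinese remainder theorem, there exists $\zeta\in B_\Sigma[(uv)^{-1}]$ such that
$$\ord_{\mathfrak p}(\zeta-\zeta_{j(\mathfrak p)})\geq\ord_{\mathfrak p}(\theta)\quad\text{for }\mathfrak p\in\mathcal D.$$
We define
\begin{equation}\label{eq:L}
z=\zeta+\theta x_3\quad\text{and}\quad L=K(z)=k(u,v,z).
\end{equation}
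Then $z$ is transcendental over $K'$ and $k(x_1,x_2,x_3)=K'(z)$. So $L$ is purely transcendental over $k$, and $K'(z)/L$ is separable of degree $d$ by Proposition \ref{prop:cover} (i).

Since $\Sigma\subset L$, we have $(L\cap B[x_3])_\Sigma=L\cap B_\Sigma[x_3]$. In view of Theorem \ref{thm:R}, it is enough to prove that
\begin{equation}\label{eq:goal}
L\cap B_\Sigma[x_3]=R_\Sigma.
\end{equation}
Both sides are contained in $K(z)\cap K'[z]=K[z]$. For a nonzero prime $\mathfrak p$ of $B_\Sigma$, let $\gamma_{\mathfrak p}$ be the Gauss extension of $\ord_{\mathfrak p}$ with respect to $x_3$. An element $f\in K[z]$ belongs to $B_\Sigma[x_3]$ if and only if $\gamma_{\mathfrak p}(f)\geq0$ for all $\mathfrak p$.

$\bullet$ If $\mathfrak p\notin\mathcal D$, then $\gamma_{\mathfrak p}$ is also the Gauss extension with respect to $z$. So $\gamma_{\mathfrak p}(f)\geq0$ if and only if the coefficients of $f$ belong to $A_{\mathfrak p\cap A}$. Every height one prime of $A_\Sigma$ other than $(u)$ and $(v)$ occurs in this way. Together, these conditions thus say that $f\in A_\Sigma[(uv)^{-1}][z]$.

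$\bullet$ If $\mathfrak p\in\mathcal D$ and $j=j(\mathfrak p)$, then
$$\frac{z-\zeta_j}{t_j^{r_j}}=\frac{\zeta-\zeta_j}{t_j^{r_j}}+\frac{\theta}{t_j^{r_j}}\,x_3.$$
The first term on the right has non-negative order at $\mathfrak p$, and the coefficient of $x_3$ has order zero. Hence $\gamma_{\mathfrak p}$ is the Gauss extension with respect to $(z-\zeta_j)/t_j^{r_j}$, and its restriction to $L$ is the positive multiple $\ord_{\mathfrak p}(t_j)\gamma_j$ of $\gamma_j$. Together, these conditions say that $\gamma_1(f),\ldots,\gamma_4(f)$ are non-negative.

The valuations $\gamma_j$ vanish on $\Sigma$. So the elements of $A_\Sigma[(uv)^{-1}][z]$ on which they are all non-negative are exactly the elements of $R_\Sigma$. This proves \eqref{eq:goal}.
\end{proof}

\begin{ex}[Invariants of a Cremona involution]
For $d=2$, we have $v=(\xi-1)(\eta-1)$ and $\xi\eta=u(u-1)$. The field $L$ of \eqref{eq:L} is then the fixed field of the involution $\sigma$ of $k(x_1,x_2,x_3)=k(u,\xi,z)$ which fixes $u$ and $z$ and exchanges $\xi$ and $\eta$. So over every field, including $\mathbb F_2$, the algebra
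$$\{f\in k[x_1,x_2,x_3]\mid\sigma(f)=f\}$$
is not finitely generated.
\end{ex}

\begin{cor}\label{cor:all}
Let $k$ be a field and let $0\leq r\leq n$ be integers. The algebra $L\cap k[x_1,\ldots,x_n]$ is finitely generated for every intermediate field $k\subset L\subset k(x_1,\ldots,x_n)$ of transcendence degree $r$ if and only if $r\leq2$.
\end{cor}

\begin{proof}
For $r\leq2$, this is Zariski's theorem \cite{Za54,Na65}. For $r\geq3$, let $L_0$ be a field as in Theorem \ref{thm:main} and put $L=L_0(x_4,\ldots,x_r)$. Then
$$L\cap k[x_1,\ldots,x_n]=(L_0\cap k[x_1,x_2,x_3])[x_4,\ldots,x_r],$$
which is not Noetherian.
\end{proof}

\end{document}
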